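\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\dist}{dist}

\title{A Semicircle in Every Body of Constant Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that every body of constant width $w$ contains a half-disc of diameter $w$. This holds in every dimension $n\geq 2$, in Euclidean, spherical and hyperbolic space.
\end{abstract}

\section{Introduction}

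In \cite{B}, Besicovitch proved that every plane set of constant width $w$ contains a semicircle of diameter $w$. By a refinement usually credited to Cooke, it contains at least three. Whether a $3$-dimensional body of constant width must also contain such a semicircle is an old question, usually attributed to Danzer. For general background on these bodies and their open problems, see \cite{CFG} and \cite{MMO}.

The planar theorem does not settle the question. The projections of a body of constant width have constant width, but a semicircle in a projection need not lift to a semicircle in the body. Plane sections behave worse: Danzer \cite{Da} constructed a body of constant width $w$ all of whose plane sections have minimal width less than $w$.

Our aim is to answer the question affirmatively in every dimension. We also say where the semicircle is. Take any point $o$ of the body, and choose a diameter whose midpoint is as far from $o$ as possible. Then the half-disc built on this diameter, on the side of $o$, lies in the body (Theorem \ref{main}). No smoothness is assumed, and the same proof works on the sphere and in hyperbolic space. We know of no earlier result of this kind for $n\geq 3$, or for curved spaces. The conclusion cannot be improved much: in general the semicircle cannot be lengthened, and in $\R^3$ the half-disc cannot be thickened to a solid wedge.

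The closest earlier work besides \cite{B} is that of Schneider \cite{S1,S2}. He showed that a planar convex body without parallel edges has a convex union with its reflection in any exposed point of the convex hull of the midpoints of its affine diameters. Two ideas of our proof already appear there in planar form: the choice of an extreme midpoint, and the monotonicity of a quotient with a trigonometric denominator. In higher dimensions we must also control the diameters that leave the plane of the semicircle. For this reason we enclose the midpoints in a ball rather than in a half-space, and we apply the monotonicity argument to the distance from the body. The argument works exactly on the part of the semicircle that is hidden from $o$. The part visible from $o$ is then covered by convexity.

The sections are arranged as follows. Section \ref{sec:midpoints} fixes coordinates and collects three facts about midpoints of diameters. In Section \ref{sec:circle} we treat the hidden and the visible arc of the circle around a farthest midpoint. Section \ref{sec:examples} gives the examples that limit what can be inscribed. In Section \ref{sec:halfdisc} we join the arcs to obtain the half-disc, and we count how many half-discs there are.

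\section{Diameters and Their Midpoints}\label{sec:midpoints}

\subsection{Coordinates}

Let $n\geq 2$, and let $\M^n$ be Euclidean space, the unit sphere, or hyperbolic space of curvature $-1$. We write $d(x,y)$ for the distance and $xy$ for the segment between two points. Lines, planes and hyperplanes are totally geodesic. A \emph{convex body} is a compact convex set with interior points; on the sphere it is required to lie in an open hemisphere.

To treat the three spaces together, we use the following functions:
\[
\begin{array}{l|ccc}
 & \sn t & \cs t & V(t)\\ \hline
\text{Euclidean} & t & 1 & t^2/2\\
\text{spherical} & \sin t & \cos t & 1-\cos t\\
\text{hyperbolic} & \sinh t & \cosh t & \cosh t-1
\end{array}
\]
We also put $\ct t=\cs t/\sn t$. For $t>0$ (and $t<\pi$ on the sphere), $\sn$ is positive, $V$ is positive and strictly increasing, and $\ct$ is strictly decreasing.

Given a point $c\in\M^n$, we identify the tangent space at $c$ with $\R^n$. We denote by $[s,u]$ the point at distance $s$ from $c$ in the direction of the unit vector $u$. The formula
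\begin{equation}\label{model}
[s,u]=\big(\cs s,\ (\sn s)\,u\big)\in\R\times\R^n
\end{equation}
realizes $\M^n$ as an affine hyperplane, a sphere, or a sheet of a hyperboloid. In each model the cone over a convex body is convex. Hence \emph{a point of $\M^n$ that is a non-negative linear combination of points of a convex body belongs to that body}. The three laws of cosines take the common form
\begin{equation}\label{cosines}
V\big(d([s,u],[t,v])\big)=V(s)+V(t)\cs s-\sn s\,\sn t\,\langle u,v\rangle .
\end{equation}

\subsection{Bodies of constant width}

We follow the definition of Dekster \cite{De}. A convex body $K\subset\M^n$ has \emph{constant width} $w$ if it satisfies the following two conditions:
\begin{enumerate}
\item[1)] the diameter of $K$ is $w$;
\item[2)] for every $y\in\partial K$ and every supporting hyperplane at $y$, the segment of length $w$ that starts at $y$ along the inner normal lies in $K$.
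\end{enumerate}
In $\R^n$ this is the usual notion. In all three spaces (with $w<\pi/2$ on the sphere) it is equivalent to saying that $K$ has diameter $w$ and that no point can be added to $K$ without increasing the diameter; see \cite[Section 4]{BS}. We only use 1) and 2), and on the sphere we allow every $w<\pi$.

From now on $K$ has constant width $w=2r$. Note that $\sn r$ and $\cs r$ are positive. A segment of length $w$ in $K$ is called a \emph{diameter}, and by a \emph{midpoint} we always mean the midpoint of a diameter. The midpoints form a non-empty compact subset of $K$. A \emph{half-disc on the diameter $ab$} is one of the two halves into which $ab$ cuts a $2$-dimensional disc of radius $r$ centered at the midpoint of $ab$.

Let $\delta(x)=\dist(x,K)$. The first lemma says that, to first order, $\delta+r$ is the distance from a midpoint.

\begin{lemma}\label{touch}
Suppose that $0<\delta(q)\leq r$, and let $y$ be a point of $K$ nearest to $q$. Then $y$ is an endpoint of a diameter whose midpoint $m$ satisfies
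\[
d(q,m)=r+\delta(q).
\]
Moreover, $\delta$ is differentiable at $q$, and it has the same gradient there as $d(\,\cdot\,,m)$.
\end{lemma}

\begin{proof}
The hyperplane $\Pi$ through $y$ orthogonal to $yq$ supports $K$. By condition 2), the inner normal to $\Pi$ at $y$ contains a diameter with endpoint $y$. If $m$ is its midpoint, then $q,y,m$ lie on a line in this order. Since $r+\delta(q)\leq w$, we have $d(q,m)=r+\delta(q)$.

For $x$ near $q$, the hyperplane $\Pi$ separates $x$ from $K$, so
\[
\dist(x,\Pi)\leq\delta(x)\leq d(x,y).
\]
The two outer functions are smooth near $q$ and are equal at $q$; on the sphere we use here that $\delta(q)<\pi/2$. The gradient of each of them at $q$ is the unit vector pointing away from $y$. Therefore $\delta$ is differentiable at $q$ with this gradient, which is also the gradient of $d(\,\cdot\,,m)$.
\end{proof}

\subsection{A farthest midpoint}\label{sub:farthest}

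Fix a point $o\in K$. Let $ab$ be a diameter whose midpoint $c$ is farthest from $o$ among all midpoints, and put $\rho=d(o,c)$. Until the end of Section \ref{sec:circle} we assume that $\rho>0$. We use the coordinates \eqref{model} centered at $c$, and we write
\[
o=[\rho,e].
\]

\begin{lemma}\label{far}
Let $m=[t,v]$ be a midpoint, and put $\xi=(\sn t)\,v$. Then
\[
\langle e,\xi\rangle\geq V(t)\ct\rho .
\]
\end{lemma}

\begin{proof}
By \eqref{cosines} and the choice of $c$,
\[
V(\rho)+V(t)\cs\rho-\sn\rho\,\langle e,\xi\rangle=V\big(d(o,m)\big)\leq V(\rho).
\]
Now cancel $V(\rho)$ and divide by $\sn\rho$.
\end{proof}

The next lemma is needed only when $o$ lies on the line through $a$ and $b$.

\begin{lemma}\label{collinear}
If $b=[r,e]$, then $\rho\leq r$, and $ab$ is the only diameter with endpoint $a$.
\end{lemma}

\begin{proof}
The segments $ac$ and $co$ form a geodesic arc of length $r+\rho$ in $K$. If $\rho>r$, this arc contains two points at distance greater than $w$, which is impossible. Hence $\rho\leq r$ and $d(a,o)=r+\rho$.

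Let $m$ be the midpoint of any diameter with endpoint $a$. Then
\[
r+\rho=d(a,o)\leq d(a,m)+d(m,o)\leq r+\rho .
\]
So $m$ lies on the segment $ao$ at distance $r$ from $a$. This means that $m=c$, and the diameter is $ab$.
\end{proof}

\section{The Circle Around a Farthest Midpoint}\label{sec:circle}

We keep the notation of Section \ref{sub:farthest}. For a unit vector $f$ orthogonal to $e$, put
\[
u(\theta)=e\cos\theta+f\sin\theta,\qquad q(\theta)=[r,u(\theta)].
\]
Thus $q$ parametrizes a circle of radius $r$ around $c$, starting in the direction of $o$. We choose $f$ so that
\[
a=q(\theta_a)\quad\text{for some }\theta_a\in[0,\pi].
\]
If $a=[r,\pm e]$, then every $f$ is allowed. In this section we show that the arc from $q(0)$ to $a$ lies in $K$.

We divide this arc into two parts. Let
\[
k=\frac{\ct\rho}{\ct r},\qquad\text{so that}\qquad \sn r\,\ct\rho=k\cs r .
\]
Put $\theta_0=\arccos k$ if $|k|\leq1$, $\theta_0=0$ if $k>1$, and $\theta_0=\pi$ if $k<-1$. Finally, let
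\[
\theta_1=\min\{\theta_0,\theta_a\}.
\]
When $|k|<1$, the points $q(\pm\theta_0)$ are the points where the tangents from $o$ touch the circle. Accordingly, we call $q([0,\theta_1])$ the \emph{visible arc} and $q([\theta_1,\theta_a])$ the \emph{hidden arc}. Either of them may reduce to a point.

\subsection{The hidden arc}

\begin{lemma}\label{hidden}
The point $q(\theta)$ belongs to $K$ for every $\theta\in[\theta_1,\theta_a]$.
\end{lemma}

\begin{proof}
If $\theta_1=\theta_a$, there is nothing to prove. Otherwise $\theta_1=\theta_0<\pi$, and therefore
\begin{equation}\label{range}
\cos\theta\leq k\qquad\text{for }\theta\in[\theta_1,\theta_a].
\end{equation}
Since $c\in K$, we have $\delta(q(\theta))\leq r$ for all $\theta$. Consider the continuous function
\[
E(\theta)=V\big(r+\delta(q(\theta))\big)-V(r).
\]
It is non-negative, and it vanishes exactly when $q(\theta)\in K$. In particular, $E(\theta_a)=0$.

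Let $\theta\in(\theta_1,\theta_a)$ be such that $E(\theta)>0$. Let $m=[t,v]$ be the midpoint given by Lemma \ref{touch} for the point $q(\theta)$, and put $\xi=(\sn t)\,v$. By \eqref{cosines}, for every $\varphi$,
\[
V\big(d(q(\varphi),m)\big)-V(r)=V(t)\cs r-\sn r\,\langle u(\varphi),\xi\rangle .
\]
By Lemma \ref{touch}, this function of $\varphi$ has the same value and the same derivative as $E$ at $\varphi=\theta$. That is,
\begin{equation}\label{jet}
E(\theta)=V(t)\cs r-\sn r\,\langle u(\theta),\xi\rangle,\qquad
E'(\theta)=-\sn r\,\langle u'(\theta),\xi\rangle .
\end{equation}
Now $u(\theta)\cos\theta-u'(\theta)\sin\theta=e$. Using Lemma \ref{far} and then \eqref{range}, we obtain
\begin{align*}
E'(\theta)\sin\theta-E(\theta)\cos\theta
&=\sn r\,\langle e,\xi\rangle-V(t)\cs r\cos\theta\\
&\geq V(t)\cs r\,(k-\cos\theta)\ \geq\ 0 .
\end{align*}
Consequently, $E(\theta)/\sin\theta$ is non-decreasing on every subinterval of $(\theta_1,\theta_a)$ on which $E$ is positive.

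Suppose that $E(\alpha)>0$ for some $\alpha\in(\theta_1,\theta_a)$. Let $\beta\in(\alpha,\theta_a]$ be the first zero of $E$ after $\alpha$. With $\gamma=E(\alpha)/\sin\alpha>0$, we have
\begin{equation}\label{growth}
E(\theta)\geq\gamma\sin\theta\qquad\text{for }\alpha\leq\theta<\beta .
\end{equation}
If $\beta<\pi$, this contradicts $E(\beta)=0$.

It remains to consider $\beta=\theta_a=\pi$. Then $b=[r,e]$. As $\theta$ tends to $\pi$, both $q(\theta)$ and its nearest point in $K$ tend to $a$. So every limit of the diameters given by Lemma \ref{touch} has $a$ as an endpoint, and by Lemma \ref{collinear} it is $ab$. Hence $m$ tends to $c$ and $\xi$ tends to $0$. By \eqref{jet}, $E'(\theta)$ tends to $0$. Since $E(\pi)=0$, it follows that $E(\theta)=o(\pi-\theta)$, which again contradicts \eqref{growth}.

Thus $E$ vanishes on $(\theta_1,\theta_a)$, and by continuity on $[\theta_1,\theta_a]$.
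\end{proof}

\subsection{The visible arc}

\begin{lemma}\label{visible}
The point $q(\theta)$ belongs to $K$ for every $\theta\in[0,\theta_1]$.
\end{lemma}

\begin{proof}
By Lemma \ref{hidden}, $q(\theta_1)\in K$, so we may assume that $\theta_1>0$. Then $k<1$, that is, $\rho>r$. By Lemma \ref{collinear}, $\theta_a\neq\pi$. Therefore
\[
0<\theta_1<\pi\qquad\text{and}\qquad\cos\theta_1\geq k .
\]

We show that the visible arc lies in the triangle with vertices $q(\theta_1)$, $o$ and $c$. In the model \eqref{model},
\[
q(\theta)=\big(\cs r,\ (\sn r)\,u(\theta)\big),\qquad o=\big(\cs\rho,\ (\sn\rho)\,e\big),\qquad c=(1,0).
\]
Let $\theta\in[0,\theta_1]$ and $\eta=\theta_1-\theta$. Comparing the $f$-coordinates, the $e$-coordinates and the first coordinates, in this order, we find that
\[
q(\theta)=\lambda\,q(\theta_1)+\mu\,o+\sigma\,c,
\]
where
\[
\lambda=\frac{\sin\theta}{\sin\theta_1},\qquad
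\mu=\frac{\sn r}{\sn\rho}\cdot\frac{\sin\eta}{\sin\theta_1},\qquad
\sigma=\frac{\cs r}{\sin\theta_1}\,\big(\sin\theta_1-\sin\theta-k\sin\eta\big).
\]
Clearly $\lambda\geq0$ and $\mu\geq0$. Also $\sigma\geq0$, because
\[
\sin\theta_1-\sin\theta-k\sin\eta=(1-\cos\eta)\sin\theta_1+(\cos\theta_1-k)\sin\eta\geq0 .
\]
The points $q(\theta_1)$, $o$ and $c$ belong to $K$, and hence so does $q(\theta)$.
\end{proof}

\section{Bodies That Contain Nothing Larger}\label{sec:examples}

Before stating the main theorem, we show that the two obvious ways of enlarging a half-disc both fail. In this section we work in $\R^n$ with $w=1$.

Let $P$ be a cubic form on $\R^n$, and put
\[
p(x)=\frac{P(x)}{|x|^2},\qquad h(x)=\frac{|x|}{2}+\varepsilon\,p(x).
\]
At a unit vector $\nu$, the Hessian of $h$ restricted to $\nu^\perp$ is $\frac12I+O(\varepsilon)$. So for small $\varepsilon>0$, which we now fix, $h$ is the support function of a convex body $K_P$. Since $p$ is odd, $K_P$ has constant width $1$. Its only diameter parallel to $\nu$ has endpoints
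\[
\nabla h(\pm\nu)=\varepsilon\nabla p(\nu)\pm\nu/2,
\]
and so its midpoint is $\varepsilon\nabla p(\nu)$.

\begin{lemma}\label{noarc}
Let $n\geq2$ and $P(x)=x_1^3+\dots+x_n^3$. Then $K_P$ contains no circular arc of radius $1/2$ longer than a semicircle. In particular, it contains no disc and no $3$-dimensional half-ball of diameter $1$.
\end{lemma}

\begin{proof}
Such an arc would give a family of diameters with a common midpoint, whose directions fill an arc of a great circle $\nu(\tau)$. So $\nabla p(\nu(\tau))$ would be constant on an interval and, being analytic, for all $\tau$. Its $i$-th coordinate is
\[
\nu_i(\tau)\,\big(3\nu_i(\tau)-2P(\nu(\tau))\big).
\]
Every $\nu_i$ vanishes somewhere on the great circle, so this product is identically zero. By analyticity, each $\nu_i$ is either identically zero or identically equal to $\frac23P(\nu)$. But then $\nu(\tau)$ stays on a fixed line, which is absurd.
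\end{proof}

For $n=3$, the existence of a body of constant width $1$ without a disc of diameter $1$ already follows from \cite{Da}.

\begin{lemma}\label{nowedge}
Let $n=3$. For almost every cubic form $P$, any two half-discs contained in $K_P$ and built on the same diameter are coplanar. In particular, $K_P$ contains no wedge, of any positive angle, cut from a ball of diameter $1$ by two half-planes through a diameter.
\end{lemma}

\begin{proof}
For a unit vector $\nu$, let $A_\nu$ be the quadratic form $y\mapsto D^2p(\nu)[y,y]$ on $\nu^\perp$. If $Q$ is a quadratic form on $\nu^\perp$ and $P(x)=\langle x,\nu\rangle\,Q(x-\langle x,\nu\rangle\nu)$, then $A_\nu=2Q$. So the linear map $P\mapsto A_\nu$ has rank $3$ on the $10$-dimensional space of cubic forms. Its kernels form a $7$-dimensional vector bundle over the $2$-sphere, and hence their union has measure zero. Take $P$ outside this union, so that $A_\nu\neq0$ for every $\nu$.

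Suppose that $K_P$ contains a half-disc on the diameter parallel to $\nu$. Let $f\in\nu^\perp$ be the unit vector pointing from its center into the half-disc. Let $g$ be a unit vector orthogonal to $\nu$ and $f$, and let $\bar x$ denote the orthogonal projection of $x$ onto the span of $\nu$ and $f$. Comparing support functions, we get
\[
\frac{|x|}{2}+\varepsilon\,p(x)\geq\varepsilon\langle\nabla p(\nu),x\rangle+\frac{|\bar x|}{2}
\qquad\text{whenever }\langle x,f\rangle\geq0 .
\]
Take $x=\pm\nu+\tau(f+sg)$, where $s\in\R$ and $\tau>0$ tends to $0$. Since $p$ is odd and homogeneous of degree one,
\[
p(x)-\langle\nabla p(\nu),x\rangle=\pm\frac{\tau^2}{2}A_\nu(f+sg)+o(\tau^2),\qquad
|x|-|\bar x|=\frac{\tau^2s^2}{2}+o(\tau^2).
\]
The two choices of sign give
\[
\varepsilon\,|A_\nu(f+sg)|\leq s^2/2\qquad\text{for all }s\in\R .
\]
Thus the constant and linear terms of $A_\nu(f+sg)$ vanish, and $f$ lies in the kernel of $A_\nu$. Two non-coplanar half-discs would give two independent vectors in this kernel. This would force $A_\nu=0$.
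\end{proof}

\section{The Inscribed Half-Disc}\label{sec:halfdisc}

We now put together the arcs of Section \ref{sec:circle}.

\begin{theorem}\label{main}
Let $K$ be a body of constant width $w$ in Euclidean, spherical or hyperbolic space of dimension $n\geq2$. Then $K$ contains a half-disc of diameter $w$.

More precisely, let $o\in K$, and let $ab$ be a diameter of $K$ whose midpoint is farthest from $o$.
\begin{enumerate}
\item[1)] If $o$ is not on the line through $a$ and $b$, then $K$ contains the half-disc on $ab$ that lies in the plane of $a,b,o$, on the same side of this line as $o$.
\item[2)] If $o$ is on the line through $a$ and $b$, then $K$ is a ball.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $c$ be the midpoint of $ab$ and $\rho=d(o,c)$. If $\rho=0$, then $c$ is the only midpoint. Every boundary point of $K$ is an endpoint of a diameter, so it is at distance $r$ from $c$, and $K$ is a ball. From now on $\rho>0$, and we use the notation of Section \ref{sec:circle}.

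Suppose that $o$ is not on the line through $a$ and $b$. Then $0<\theta_a<\pi$ and $b=q(\theta_a-\pi)$. By Lemmas \ref{hidden} and \ref{visible},
\[
q([0,\theta_a])\subset K .
\]
The same two lemmas, with $a$ and $b$ interchanged and $f$ replaced by $-f$, give
\[
q([\theta_a-\pi,0])\subset K .
\]
These two arcs form the semicircle from $b$ to $a$ through $q(0)$, and $q(0)$ lies on the ray from $c$ through $o$. Since $K$ is convex and contains $c$, it contains the corresponding half-disc.

Suppose now that $o$ is on the line through $a$ and $b$. We may name the endpoints so that $b=[r,e]$. Then $\theta_a=\pi$, and Lemmas \ref{hidden} and \ref{visible} give $q([0,\pi])\subset K$ for every unit vector $f$ orthogonal to $e$. Hence $K$ contains the ball of radius $r$ centered at $c$. Since $K$ is convex and has diameter $2r$, it equals this ball.

A ball contains a half-disc on each of its diameters, so in every case $K$ contains a half-disc of diameter $w$.
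\end{proof}

The freedom in the choice of $o$ gives many half-discs. In the Euclidean plane, part 2) below is the refinement of Besicovitch's theorem mentioned in the introduction.

\begin{corollary}\label{many}
Let $K\subset\M^n$ be a body of constant width $w$.
\begin{enumerate}
\item[1)] Every point of $K$ lies in the plane of a half-disc of diameter $w$ contained in $K$. In particular, if $n\geq3$, there are uncountably many such half-discs.
\item[2)] If $n=2$, at least three different diameters of $K$ carry a half-disc contained in $K$.
\end{enumerate}
\end{corollary}

\begin{proof}
Both statements are clear for a ball, so assume that $K$ is not a ball. The first statement follows from Theorem \ref{main}, since countably many planes cannot cover a convex body of dimension at least $3$.

Let $n=2$. We first recall why any two diameters meet. If two diameters were disjoint, we could name them $ab$ and $a'b'$ so that $a,b,a',b'$ appear on $\partial K$ in this cyclic order. Then $aa'$ and $bb'$ meet at a point $x$, and
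\[
2w=d(a,b)+d(a',b')\leq d(a,x)+d(x,b)+d(a',x)+d(x,b')=d(a,a')+d(b,b')\leq2w .
\]
Equality forces $x$ to lie on both $ab$ and $a'b'$, a contradiction.

Now suppose that at most two diameters carry a half-disc contained in $K$. Choose a point $o\in K$ common to all of them. By Theorem \ref{main}, there is a diameter that carries such a half-disc and does not pass through $o$. This contradiction proves 2).
\end{proof}

\end{document}
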